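\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\1}{\mathbf 1}

\title[Quenched off-diagonal decay on long-range percolation]{Quenched off-diagonal decay of the heat kernel\\ on long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K37; Secondary 60K35, 35K08}
\keywords{Long-range percolation, heat kernel, fractional moments, self-improvement}

\begin{document}

\begin{abstract}
We determine the sharp off-diagonal exponents of the quenched heat kernel on long-range percolation with $d<s<\min\{d+2,2d\}$. At typical points, the stable tail $t|x|^{-s}$ is only the first of infinitely many regimes $t^{2^k-1}|x|^{-d(s/d)^k}$. We also find the almost sure exponents of the probability of leaving a large ball early.
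\end{abstract}

\maketitle

\section{Introduction}

Heat kernel estimates often survive rough changes of the medium. Gaussian bounds hold for uniformly elliptic operators in divergence form \cite{Aro} and, at large times, on supercritical nearest-neighbour percolation clusters \cite{Bar}. If a symmetric jump kernel is comparable to $|x-y|^{-d-\alpha}$ with $\alpha\in(0,2)$, then the heat kernel is comparable to
\begin{equation}\label{eq:stable}
t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha},
\end{equation}
see \cite{BL,CK}. Kassmann, Kim and Kumagai \cite{KKK} treated processes that jump only along the coordinate axes. In that case a direct jump to the target is usually unavailable, and the tail of the heat kernel is produced by several large jumps. This paper concerns a random medium in which direct jumps are unavailable for another reason: long edges are sparse.

\medskip
Let us describe the model. Fix $d\ge1$, $\beta>0$ and $d<s<\min\{d+2,2d\}$, and put $\alpha=s-d$. Under $\bP$, each pair $\{x,y\}\subset\Z^d$ is open, written $\omega_{xy}=1$, independently with probability $J(x-y)$, where
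\[
J(z)=1\quad\text{if }|z|=1,\qquad J(z)=1-\exp(-\beta|z|^{-s})\quad\text{if }|z|>1 .
\]
Let $\mu_x$ be the degree of $x$. Given $\omega$, let $X$ be the simple random walk with jump rate one, and let $P_x$ be its law. The quenched heat kernel is $p_t(x,y)=P_x(X_t=y)/\mu_y$.

The walk has an $\alpha$-stable scaling limit \cite{CS2,BT}, which suggests \eqref{eq:stable}. On the diagonal this is known up to logarithms \cite{CS1,CCK}. Can, Croydon and Kumagai \cite[Section 5]{CCK} posed the problem of describing the off-diagonal decay. We show that it is governed by
\[
Q_t(x)=t^{-d/\alpha}\wedge\min_{k\ge1}\;t^{2^k-1}\,|x|^{-d(s/d)^k}.
\]

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $\delta,t_0>0$ such that, for all $t\ge t_0$ and $|x|\le\exp(t^\delta)$,
\[
\bP\Big(Q_t(x)^{1+\varepsilon}\le p_t(0,x)\le Q_t(x)^{1-\varepsilon}\Big)\ge1-t^{-\delta}.
\]
\end{theorem}

Set
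\[
\gamma=\frac{s}{2d}\in(\tfrac12,1),\qquad \Delta=\frac1{\log_2(1/\gamma)}>1 .
\]
The $k$-th term of $Q_t$ is the relevant one for $t^{\gamma^{1-k}/\alpha}\le|x|\le t^{\gamma^{-k}/\alpha}$. It corresponds to trajectories with $2^k-1$ long jumps. Thus \eqref{eq:stable} has the right exponent up to distance $t^{2d/(\alpha s)}$ and not beyond. For example, if $d=1$ and $s=3/2$, then $Q_t(x)$ equals successively
\[
t^{-2},\qquad t|x|^{-3/2},\qquad t^3|x|^{-9/4},\qquad t^7|x|^{-27/8},\quad\dots,
\]
with transitions at $|x|=t^2,\ t^{8/3},\ t^{32/9},\dots$ In general $\log(1/Q_t(x))$ has the order $(\log|x|)^\Delta/(\log t)^{\Delta-1}$ for $|x|\ge t^{1/\alpha}$. So the typical decay is faster than every power of $|x|$.

Theorem \ref{thm:main} concerns typical points. Our second result holds almost surely and takes the exceptional points into account. Let $T(r)=\inf\{t:|X_t|>r\}$ and
\[
V_t(r)=\min_{k\ge0}\;t^{2^k}\,r^{-\alpha(s/d)^k}.
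\]

\begin{theorem}\label{thm:exit}
For every $\varepsilon>0$ there is $\delta>0$ such that, $\bP$-almost surely, for all large $t$ and all $t^{1/\alpha+\varepsilon}\le r\le\exp(t^\delta)$,
\[
V_t(r)^{1+\varepsilon}\le P_0\big(T(r)\le t\big)\le V_t(r)^{1-\varepsilon}.
\]
\end{theorem}

Both theorems give sharp exponents, not bounds up to constant factors. We do not treat distances beyond $\exp(t^\delta)$. The closest earlier result is the following bound of Crawford and Sly, which does not decay in space. It is the only result on this model that our proofs use.

\begin{theorem}[{\cite[Theorem 1]{CS1}}]\label{thm:CS}
There are a constant $C$ and a random variable $T_*\ge2$ with all moments finite such that $p_t(0,0)\le Ct^{-d/\alpha}(\log t)^C$ for $t\ge T_*$.
\end{theorem}

Our method comes from \cite{KKK}, which in turn builds on \cite{BGK}. There, a provisional bound is inserted into a decomposition of the trajectory at a large jump, and symmetry is used to treat the two endpoints alike. Each round raises the decay exponent. If one applies this to the mean of $p_t(0,x)$, the iteration has to stop at $|x|^{-s}$, because the edge $\{0,x\}$ may be open. We therefore iterate fractional moments, and lower their order by the factor $d/s$ in each round. The decay exponent of the typical value is then multiplied by $s/d$, and the iteration never stops. Two tools make this work. Loop erasure removes repeated crossings of long edges, and an inequality of van den Berg--Kesten type for concave functions separates the two halves of a trajectory.

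The nearest-neighbour edges appear to play only a technical role.

\medskip\noindent
{\bf Conjecture.} \emph{Theorem \ref{thm:main} holds for every supercritical long-range percolation with the same $d$ and $s$, conditionally on $0$ and $x$ belonging to the infinite cluster.}
\medskip

Let us indicate the other sources. The exponent $\Delta$ governs the graph distance \cite{Bis04,BLin}, whose asymptotics also oscillate \cite{BKr}. The hierarchy of edges in our lower bound is that of Biskup \cite{Bis04}. Trapman \cite{Tra} and Biskup \cite{Bis11} bound graph balls by an induction that splits a path at its longest edge, and our iteration may be seen as a weighted form of theirs. Fractional moments of Green functions go back to Aizenman and Molchanov \cite{AM}. The splitting of one edge at a time is from \cite{vdBK}. Forward and backward martingales \cite{LZ} were used for the short jumps of this walk in \cite{BT}. Stable-like estimates for random conductances under moment conditions are in \cite{CKW}. For recent work on other long-range conductance models and on the critical case, see \cite{ACSY,FHK}.

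Section \ref{sec:strategy} sets up the iteration and collects auxiliary facts. Section \ref{sec:upper} derives the upper bounds from a splitting inequality, which is proved in Section \ref{sec:split}. Section \ref{sec:lower} contains the lower bounds. A displacement estimate is deferred to the appendix.

\section{Strategy of the proof and auxiliary results}\label{sec:strategy}

\emph{Notation.} $B(x,r)$ is the closed Euclidean ball in $\Z^d$. Constants $c,C$ depend only on $d,s,\beta$, unless they carry a subscript indicating more. The parameters $\eta,\kappa>0$ are small. The exponent $\delta$ and the meaning of ``large'' may depend on them. We write $S_n$ for the jump chain of $X$, $P_n(x,y)$ for its transition probabilities, and $\mathbb P=\bE P_0$ for the annealed law. The configuration of open edges of length at most $M$ is $\omega^M$, and objects built from it carry the superscript $M$. Finally,
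\[
\theta=d/s=1/(2\gamma)\in(\tfrac12,1).
\]

For $\lambda>0$ the Green function is
\begin{equation}\label{eq:paths}
g(x,y)=\int_0^\infty e^{-\lambda t'}p_{t'}(x,y)\,dt'=\sum_{\pi:x\to y}\ \prod_{i=0}^{|\pi|}\frac1{(1+\lambda)\mu_{\pi_i}},
\end{equation}
where the sum runs over open paths. It is symmetric, and $\sum_yg(x,y)\mu_y=1/\lambda$.

\subsection{Strategy of the proof}\label{sub:strategy}

Fix $\eta$, let $t$ be large, and put
\[
\lambda=1/t,\qquad L=t^{1/\alpha+\eta},\qquad R=L^{1+\eta},\qquad N=\lceil t^\eta\rceil,\qquad R'=2(N+1)R .
\]
Then $R'\le t^{1/\alpha+C\eta}$, and
\begin{equation}\label{eq:JL}
\sum_{|z|>L}J(z)\le CL^{-\alpha}\le\frac1{2t}.
\end{equation}
Fix also $M\in[L,\exp(t^\eta)]$. All statements below are uniform in $M$. The kernel
\[
\hat g(x,y)=g^L(x,y)\1_{\{|x-y|\le R\}}
\]
is symmetric and has row sums at most $t$.

A \emph{chain} is a sequence of $n\ge0$ oriented edges $(u_1,v_1),\dots,(u_n,v_n)$ with lengths in $(L,M]$, which are distinct as unoriented edges. Its weight from $x$ to $y$ is
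\begin{equation}\label{eq:chain}
\hat g(x,u_1)\,\omega_{u_1v_1}\,\hat g(v_1,u_2)\cdots\omega_{u_nv_n}\,\hat g(v_n,y),
\end{equation}
or $\hat g(x,y)$ if $n=0$. Let $W(x,y)$ be the sum of these weights over all chains with $n\le N$. This sum is finite and symmetric in $x,y$. It dominates the Green function up to a negligible error.

\begin{lemma}\label{lem:compare}
There is $c_\eta>0$ such that $\bE\sum_x\big(g^M(0,x)-W(0,x)\big)_+\le\exp(-t^{c_\eta})$.
\end{lemma}

For $\sigma\in(0,1]$ define
\[
F_\sigma(x,y)=\bE\big[W(x,y)^\sigma\mid\omega^L\big].
\]
Let $a_0=1+\eta$ and $a_{k+1}=2\theta a_k+C_0\eta$, where $C_0$ is a large constant. Since $2\theta>1$,
\begin{equation}\label{eq:ak}
1\le a_k\le(2\theta)^k(1+C\eta).
\end{equation}
Consider the following conditions.
\begin{itemize}
\item[$(H_k)$] Almost surely, $\sum_yF_{\theta^k}(x,y)\le t^{a_k}$ for all $x\in\Z^d$.
\end{itemize}
The next three lemmas give the scheme $(H_0)\Rightarrow(H_1)\Rightarrow(H_2)\Rightarrow\cdots$ and a pointwise bound at each stage. How large $t$ must be does not depend on $k$.

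\begin{lemma}\label{lem:H0}
Condition $(H_0)$ holds.
\end{lemma}

\begin{lemma}\label{lem:point}
If $(H_k)$ holds and $|x-y|>R'$, then $F_{\theta^k}(x,y)\le t^{2a_k+(s+1)\eta}|x-y|^{-s}$.
\end{lemma}

\begin{lemma}\label{lem:step}
If $C_0$ is large enough, then $(H_k)$ implies $(H_{k+1})$.
\end{lemma}

\subsection{Auxiliary results}

We first record the properties of the exponent
\[
f(b)=\max_{k\ge1}\big\{d(2\gamma)^kb-2^k\big\},\qquad b\ge1/\alpha .
\]

\begin{lemma}\label{lem:f}
The maximum is attained at the least $k\ge1$ with $\gamma^kb\le1/\alpha$. For this $k$ we have $f(b)\asymp2^k\asymp b^\Delta$. Moreover $f(1/\alpha)=d/\alpha-1$, and $f((1+\kappa)b)\le(1+C\kappa)f(b)$ for $0\le\kappa\le1$.
\end{lemma}

\begin{proof}
The $(k+1)$-st term exceeds the $k$-th by $2^k(\alpha\gamma^kb-1)$, which identifies the maximiser. For it, $\gamma/\alpha\le\gamma^kb\le1/\alpha$. Hence $2^k\asymp b^\Delta$ and
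\[
\frac{d-\alpha}{2\alpha}\le2^{-k}f(b)\le\frac{d-\alpha}{\alpha}.
\]
The value at $1/\alpha$ is that of the first term. If $k'$ is the maximiser for $(1+\kappa)b$, then $f((1+\kappa)b)-f(b)\le\kappa d(2\gamma)^{k'}b\le C\kappa2^{k'}\le C\kappa f(b)$.
\end{proof}

It follows that
\begin{equation}\label{eq:Q}
Q_t(x)=t^{-1-f(b)},\qquad b=\frac{\log|x|}{\log t}\vee\frac1\alpha .
\end{equation}
The same comparison of consecutive terms gives, with $b=\log r/\log t$,
\begin{equation}\label{eq:V}
V_t(r)=\begin{cases}tr^{-\alpha},&b\le d/\alpha^2,\\ t^{-f(\alpha b/d)},&b\ge d/\alpha^2.\end{cases}
\end{equation}
If $r\ge t^{1/\alpha+\varepsilon}$, the index $k$ that realises $V_t(r)$ therefore satisfies
\begin{equation}\label{eq:Vk}
2^k\log t\le C_\varepsilon\log(1/V_t(r)).
\end{equation}
In the ranges of the two theorems, $\log(1/Q_t)$ and $\log(1/V_t)$ are at most $C(t^{\delta\Delta}+\log t)$.

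Let $g_U$ be the sum \eqref{eq:paths} restricted to paths in $U\subset\Z^d$. It is the inverse of the restriction to $U$ of the positive operator $(1+\lambda)\mu-\omega$. Thus
\begin{equation}\label{eq:var}
g_U(z,z)=\sup_\varphi\Big\{2\varphi(z)-\sum_{\{u,v\}}\omega_{uv}\big[(\varphi(u)-\varphi(v))^2+\lambda\varphi(u)^2+\lambda\varphi(v)^2\big]\Big\},
\end{equation}
where $\varphi$ has finite support in $U$. In particular, $g_U(z,z)$ increases with $U$ and decreases with $\omega$.

The next lemma passes from the Green function to a fixed time.

\begin{lemma}\label{lem:time}
If $\lambda=1/t$, then $p_t(x,y)\le C_j\,(g(x,y)/t)^{j/(j+1)}$ for every integer $j\ge1$.
\end{lemma}

\begin{proof}
Let $\varphi(a)=p_{ta}(x,y)$. The spectral theorem and $\mu\ge1$ give $|\varphi^{(j)}|\le j!$ on $[1,2]$. Also $I=\int_1^2\varphi\le1\wedge(e^2g(x,y)/t)$. For $w\in(0,1]$, the Taylor polynomial of degree $j-1$ at $1$ differs from $\varphi$ by at most $w^j$ on $[1,1+w]$. Equivalence of norms on polynomials gives $\varphi(1)\le C_j(I/w+w^j)$. Take $w=I^{1/(j+1)}$.
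\end{proof}

\begin{lemma}\label{lem:disp}
For every $\eta$ there is $c_\eta>0$ such that, for large $L$, the walk on $\omega^L$ satisfies
\[
\mathbb P\Big(\max_{k\le L^\alpha}|S^L_k|>L^{1+\eta}\Big)\le\exp(-L^{c_\eta}).
\]
\end{lemma}

The proof is in the appendix.

\begin{lemma}\label{lem:regular}
For every $\eta$ there is $\delta>0$ such that, for large $t$, the following hold with probability at least $1-t^{-\delta}$. Here $U=B(0,t^{1/\alpha+\eta})$.
\begin{enumerate}
\item[(i)] $P_0(X\text{ leaves $U$ by time }t)\le1/4$.
\item[(ii)] For all $z\in U$ we have $\mu_z\le t^\eta$, $\int_0^\infty p_{t'}(z,z)\,dt'\le t^\eta$ and $p_{t/4}(z,z)\le t^{-d/\alpha+\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Degrees have exponential moments, and $d/\alpha>1$. So (ii) follows from Theorem \ref{thm:CS} and a union bound.

For (i), put $\ell=t^{1/\alpha+\eta/2}$. Couple the walks on $\omega$ and $\omega^\ell$ until they meet an endpoint of a longer open edge. The longer edges are independent of $S^\ell$. Hence this happens within $2t$ steps with annealed probability at most $Ct\ell^{-\alpha}=Ct^{-\alpha\eta/2}$. The probability of more than $2t$ jumps by time $t$ is exponentially small. Now apply Lemma \ref{lem:disp} to $\ell$, with a smaller value of $\eta$, and then Markov's inequality.
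\end{proof}

We shall also use, without comment, that $p_t(z,z)$ decreases in $t$ and that $p_t(y,z)^2\le p_t(y,y)p_t(z,z)$.

\section{Proof of Lemmas \ref{lem:H0}--\ref{lem:step} and of the upper bounds}\label{sec:upper}

We keep the setting of Section \ref{sub:strategy}. The iteration is driven by the following inequality, whose proof is postponed to Section \ref{sec:split}.

\begin{proposition}\label{prop:split}
Let $\sigma\in(0,1]$ and $|x-y|>R'$. Then
\[
F_\sigma(x,y)\le\frac{\beta(2N)^s}{|x-y|^s}\Big(\sum_uF_\sigma(x,u)\Big)\Big(\sum_vF_\sigma(y,v)\Big).
\]
\end{proposition}

\subsection{Proof of the three lemmas}

\begin{proof}[Proof of Lemma \ref{lem:H0}]
The edges of a chain are distinct and independent of $\omega^L$. By \eqref{eq:JL},
\[
\sum_yF_1(x,y)\le\sum_{n\ge0}t^{n+1}(2t)^{-n}=2t\le t^{a_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
Insert $(H_k)$ into Proposition \ref{prop:split}, and use $\beta(2N)^s\le t^{(s+1)\eta}$.
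\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $\sigma=\theta^k$. Jensen's inequality gives $F_{\theta\sigma}\le F_\sigma^\theta$. Since $d(1-\theta)=\alpha\theta$ and $a_k\ge1$, H\"older's inequality yields
\[
\sum_{|y-x|\le R'}F_\sigma(x,y)^\theta\le C(R')^{\alpha\theta}\,t^{\theta a_k}\le t^{\theta+\theta a_k+C\eta}\le t^{2\theta a_k+C\eta}.
\]
Next, $W(x,y)=0$ if $|x-y|>\exp(2t^\eta)$. By Lemma \ref{lem:point} and $s\theta=d$,
\[
\sum_{|y-x|>R'}F_\sigma(x,y)^\theta\le t^{2\theta a_k+C\eta}\sum_{1\le|z|\le\exp(2t^\eta)}|z|^{-d}\le t^{2\theta a_k+C\eta}.
\]
The constants do not depend on $k$ or $C_0$. Adding the two bounds proves $(H_{k+1})$.
\end{proof}

\subsection{The upper bounds}

Let $\xi_u$ be the number of open edges at $u$ that are longer than $M$. It is independent of $\omega^M$, and $\bE\xi_u\le CM^{-\alpha}$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
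Let $b$ be as in \eqref{eq:Q}. If $|x|\le R'$, then $Q_t(x)\ge t^{-d/\alpha-C\eta}$. Theorem \ref{thm:CS} gives $p_t(0,x)\le t^{-d/\alpha+\eta}$ with probability at least $1-t^{-1}$, which suffices for small $\eta$.

Let $|x|>R'$ and take $M=\exp(t^\eta)$. Let $k+1$ be the maximiser for $f(b)$. We use Lemma \ref{lem:point}, Markov's inequality, \eqref{eq:ak} and $\theta^{-k}\le2^k$. With probability at least $1-t^{-\eta}$,
\[
W(0,x)\le\big(t^{2a_k+(s+2)\eta}|x|^{-s}\big)^{\theta^{-k}}\le t^{2^{k+1}(1+C\eta)}|x|^{-d(s/d)^{k+1}}\le t^{-(1-C\eta)f(b)}.
\]
The last step uses $2^k\le Cf(b)$.

Decompose the paths in \eqref{eq:paths} at their first edge longer than $M$, if there is one. Since $\mu\ge\mu^M$ and $g\le t$,
\[
g(0,x)\le g^M(0,x)+t\sum_ug^M(0,u)\,\xi_u .
\]
The last term has mean at most $Ct^2M^{-\alpha}$. Together with Lemma \ref{lem:compare}, this shows that $g(0,x)\le W(0,x)+\exp(-t^{c'})$ with probability at least $1-t^{-1}$, for some $c'=c'(\eta)>0$. If $\delta\Delta<c'$, the error is at most $t^{-f(b)}$. Hence
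\[
g(0,x)/t\le2\,Q_t(x)^{1-C\eta}
\]
with probability at least $1-2t^{-\eta}$. Choose $\eta$ small and apply Lemma \ref{lem:time} with $j$ large.
\end{proof}

\begin{lemma}\label{lem:exitup}
For every $\varepsilon>0$ there is $\delta>0$ such that, for large $t$ and $t^{1/\alpha+\varepsilon}\le r\le\exp(t^\delta)$,
\[
\bP\big(P_0(T(r)\le t)\le V_t(r)^{1-\varepsilon}\big)\ge1-t^{-\delta}.
\]
\end{lemma}

\begin{proof}
Take $\eta$ small in terms of $\varepsilon$, $\delta\le\eta$, and $M=r/(4N)$. Then $M\ge L$, and $W(0,u)=0$ for $|u|>r$. Up to time $T(r)$, the walk either crosses an edge longer than $M$ or it does not. In the first case we stop it at the first such crossing. Using $\mu_u^M\le Cr^d$ in the second case, we get
\[
e^{-1}P_0(T(r)\le t)\le E_0e^{-\lambda T(r)}\le\sum_ug^M(0,u)\xi_u+Cr^d\sum_{|u|>r}g^M(0,u).
\]
Put $Z=\sum_uW(0,u)\xi_u$. By Lemma \ref{lem:compare}, the right-hand side exceeds $Z$ by an amount whose mean is at most $Cr^d\exp(-t^{c_\eta})$. For small $\delta$, this amount is at most $V_t(r)$ with probability at least $1-t^{-1}$.

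Let $k$ realise $V_t(r)$. The function $z\mapsto z^{\theta^k}$ is subadditive and $\xi_u$ is an integer. So $(H_k)$ gives $\bE Z^{\theta^k}\le Ct^{a_k}(N/r)^\alpha$. By Markov's inequality and \eqref{eq:ak},
\[
Z\le t^{2^k(1+C\eta)}\,r^{-\alpha(s/d)^k}=t^{C\eta2^k}\,V_t(r)
\]
with probability at least $1-t^{-\eta}$. Conclude by \eqref{eq:Vk}.
\end{proof}

\section{Proof of Proposition \ref{prop:split} and Lemma \ref{lem:compare}}\label{sec:split}

The two halves of a chain use different edges, but they are not independent. The next lemma shows that independence can only increase a fractional moment.

\begin{lemma}\label{lem:BK}
Let $(\omega_e)_{e\in E}$ be finitely many independent Bernoulli variables, and write $\omega_I=\prod_{e\in I}\omega_e$. Let $\varphi,\psi$ be non-negative functions on the subsets of $E$. For $\sigma\in(0,1]$,
\[
\bE\Big(\sum_{I\cap I'=\emptyset}\varphi(I)\psi(I')\,\omega_I\,\omega_{I'}\Big)^\sigma\le\bE\Big(\sum_I\varphi(I)\omega_I\Big)^\sigma\;\bE\Big(\sum_{I}\psi(I)\omega_{I}\Big)^\sigma .
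\]
\end{lemma}

\begin{proof}
Let $\omega'$ be an independent copy of $\omega$. In the factors $\omega_{I'}$, replace $\omega_e$ by $\omega'_e$, for one $e$ after another. No term contains $e$ in both factors. Hence one replacement changes the sum from $A_0+(A_1+A_2)\omega_e$ to $A_0+A_1\omega_e+A_2\omega'_e$, where the $A_i\ge0$ are independent of $(\omega_e,\omega_e')$. Put $q=\bE\omega_e$. Given the $A_i$, the expected $\sigma$-th power increases by
\[
q(1-q)\big[(A_0+A_1)^\sigma+(A_0+A_2)^\sigma-A_0^\sigma-(A_0+A_1+A_2)^\sigma\big].
\]
This is non-negative by concavity. After all replacements, drop the restriction $I\cap I'=\emptyset$ and use independence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Condition on $\omega^L$, so that $\hat g$ is fixed. Consider a chain with $n\le N$ and positive weight from $x$ to $y$. Its factors $\hat g$ cover a distance of at most $(N+1)R<|x-y|/2$. So one of its edges has length at least $|x-y|/(2N)$. Cutting the chain at such an edge gives
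\[
W(x,y)\le\sum_{(u,v)}\omega_{uv}Z_{uv}.
\]
The sum is over oriented edges with $|u-v|>L$ and $|u-v|\ge|x-y|/(2N)$. The variable $Z_{uv}$ is the sum of the products of the weights of two chains, one from $x$ to $u$ and one from $v$ to $y$. These chains have at most $N$ edges each, share no edge, and avoid $\{u,v\}$.

In particular $Z_{uv}$ is independent of $\omega_{uv}$. Group the chains according to their sets of edges. Then Lemma \ref{lem:BK} gives
\[
\bE[Z_{uv}^\sigma\mid\omega^L]\le F_\sigma(x,u)F_\sigma(v,y).
\]
By subadditivity of $z\mapsto z^\sigma$,
\[
F_\sigma(x,y)\le\sum_{(u,v)}J(u-v)F_\sigma(x,u)F_\sigma(v,y).
\]
Here $J(u-v)\le\beta(2N)^s|x-y|^{-s}$, and $F_\sigma$ is symmetric. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
\emph{Step 1: loop erasure.} Decompose a path in \eqref{eq:paths} at its last visit to its starting point, and repeat with the remaining path. This gives the standard identity (see \cite[Chapter 9]{LL})
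\begin{equation}\label{eq:LE}
g(x,y)=\sum_{\substack{\pi:x\to y\\ \text{self-avoiding}}}\ \prod_{i=0}^{|\pi|}g_{\Z^d\setminus\{\pi_0,\dots,\pi_{i-1}\}}(\pi_i,\pi_i).
\end{equation}
Apply it to $\omega^M$. The edges of $\pi$ that are longer than $L$ form a chain, and they cut $\pi$ into self-avoiding segments in $\omega^L$. By \eqref{eq:var}, each factor in \eqref{eq:LE} can only increase if we replace $\omega^M$ by $\omega^L$ and remove only the earlier vertices of the same segment. Now sum over the segments separately, using \eqref{eq:LE} for $\omega^L$. We obtain $g^M\le\widetilde W$, where $\widetilde W$ is the sum of \eqref{eq:chain} over chains of all lengths, with $g^L$ in place of $\hat g$.

\emph{Step 2: the discarded chains.} A term of $\widetilde W$ is missing from $W$ only if $n>N$ or one of its factors $g^L$ spans a distance larger than $R$. Let $\mathcal J(u,v)=J(u-v)\1_{\{|u-v|>L\}}$. By \eqref{eq:JL}, the matrices $g^L\mathcal J$ and $\mathcal Jg^L$ have row and column sums at most $1/2$. Hence the terms with $n>N$, summed over $x$, have mean at most $t2^{-N}$.

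Put $\Phi(y)=\sum_{|u-y|>R}g^L(y,u)$. Consider chains with $n$ edges in which the factor $g^L$ after the $i$-th edge spans more than $R$, where $0\le i\le n$. Their total weight, summed over $x$, has mean at most
\[
2^{-(n-i)}\,\bE\sum_y(g^L\mathcal J)^i(0,y)\,\Phi(y)=2^{-(n-i)}\,\bE\Big[\Phi(0)\sum_y(g^L\mathcal J)^i(y,0)\Big]\le2^{-n}\,\bE\Phi(0).
\]
The equality is translation invariance. Summing over $i$ and $n$ gives $4\bE\Phi(0)$.

Finally, $\Phi(0)/t$ is at most the probability that the walk on $\omega^L$ is outside $B(0,R)$ at an independent exponential time of mean $t$. The number of jumps up to that time exceeds $L^\alpha=t^{1+\alpha\eta}$ with probability at most $(1+1/t)^{-L^\alpha}$. Lemma \ref{lem:disp} completes the proof.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

For $y\ne z$ and $U\subset\Z^d$, consider the open paths from $y$ to $z$ in $U$ that have at most $m$ vertices and visit $y$ and $z$ only once. Give such a path the weight $\prod\mu_{\pi_i}^{-1}$, where the product is over all indices except the first and the last. Let $h^U_m(y,z)$ be the total weight. We omit $U$ when $U=B(y,2|y-z|)$.

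The quantity $h^U_m(y,z)$ does not depend on the edges from $z$ to $U^c$. Also, if $U$ and $U'$ are disjoint, then joining a path in $U$ to a reversed path in $U'$ gives
\begin{equation}\label{eq:glue}
h^{U\cup U'}_{2m}(y,z)\ge\sum_{u\in U\setminus\{y\}}\ \sum_{v\in U'\setminus\{z\}}\frac{\omega_{uv}}{\mu_u\mu_v}\,h^U_m(y,u)\,h^{U'}_m(z,v).
\end{equation}

\begin{proposition}\label{prop:lower}
For every $\kappa$ there is $\delta>0$ such that the following holds for large $\tau$. If $\tau^{1/\alpha+\kappa}\le|y-z|\le\exp(\tau^\delta)$ and $b=\log|y-z|/\log\tau$, then
\[
\bP\Big(h_{\tau^{1+\kappa}}(y,z)\ge\tau^{-(1+C\kappa)f(b)}\Big)\ge1-\tau^{-\delta}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:lower}}

We repeatedly use a simple count. Suppose each edge $e$ of a finite family is declared \emph{bad} on an event that is independent of $\omega_e$ and has probability at most $q$. Let $\nu$ be the expected number of open edges in the family. Then
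\begin{equation}\label{eq:count}
\bP(\text{fewer than $\nu/4$ edges are open and not bad})\le4/\nu+4q .
\end{equation}
Indeed, by Chebyshev's inequality there are fewer than $\nu/2$ open edges with probability at most $4/\nu$. The expected number of open bad edges is at most $q\nu$, so Markov's inequality gives the rest.

\begin{lemma}\label{lem:spread}
For every $\eta$ there is $\delta>0$ such that, for large $\tau$, the following holds with probability at least $1-\tau^{-\delta}$. At least $\tau^{d/\alpha-C\eta}$ points $u\ne0$ of $U=B(0,\tau^{1/\alpha+\eta})$ satisfy
\[
h^U_\tau(0,u)\ge\tau^{1-d/\alpha-C\eta}\qquad\text{and}\qquad\mu_u\le\tau^\eta .
\]
\end{lemma}

\begin{proof}
Work on the event of Lemma \ref{lem:regular} with $t=\tau$. Let $\rho(u)$ be the expected time that $X$ spends at $u$ during $[\tau/4,\tau/2]$, before leaving $U$ and before making $\tau-1$ jumps. Then $\sum_u\rho(u)\ge\tau/8$ and $\rho(u)\le\tau^{1-d/\alpha+2\eta}$. The points with $\rho(u)\ge\tau/(16|U|)$ carry mass at least $\tau/16$. So there are at least $\tau^{d/\alpha-2\eta}/16$ of them.

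For $z\in U$ put $G(z)=\sum_nP_n(z,z)=\mu_z\int_0^\infty p_{t'}(z,z)\,dt'\le\tau^{2\eta}$. Cut a trajectory at its first visit to $u$ and at its last visit to $0$ before that. This gives $\rho(u)\le G(0)\,h^U_\tau(0,u)\,G(u)$ for $u\neq0$. Since $|U|\le C\tau^{d/\alpha+d\eta}$, the lemma follows.
\end{proof}

The next lemma covers the regime of one long jump.

\begin{lemma}\label{lem:one}
For every $\kappa$ there is $\delta>0$ such that, for large $\tau$ and $\tau^{1/\alpha+\kappa}\le r=|y-z|\le\tau^{1/(\gamma\alpha)-\kappa}$,
\[
\bP\big(h_{2\tau}(y,z)\ge\tau^{2-\kappa}r^{-s}\big)\ge1-\tau^{-\delta}.
\]
\end{lemma}

\begin{proof}
Take $\eta$ small in terms of $\kappa$. Let $U$ and $U'$ be the balls of radius $\tau^{1/\alpha+\eta}$ around $y$ and $z$. Call the edges between $U$ and $U'$ \emph{bridges}. Let $\tilde\omega$ be $\omega$ with all bridges closed, and mark its objects by a tilde.

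Closing the bridges lowers the degrees and raises $h^U_\tau$ and $h^{U'}_\tau$. Hence the conclusion of Lemma \ref{lem:spread} holds for $\tilde\omega$ around both $y$ and $z$, outside an event of polynomially small probability. Condition on such an $\tilde\omega$, and let $A\subset U$ and $A'\subset U'$ be the sets of points provided by the lemma. Since $s/\gamma=2d$, the expected number of open bridges between $A$ and $A'$ is
\[
\nu\ge c\,\tau^{2d/\alpha-C\eta}\,r^{-s}\ge\tau^{\kappa/2}.
\]

Call such a bridge $\{u,v\}$ bad if $u$ or $v$ lies on another open bridge, or if
\[
h^U_\tau(y,u)<\tfrac12\tilde h^U_\tau(y,u)\qquad\text{or}\qquad h^{U'}_\tau(z,v)<\tfrac12\tilde h^{U'}_\tau(z,v).
\]
This event does not depend on $\omega_{uv}$. A given vertex lies on an open bridge with probability at most $C|U|r^{-s}\le\tau^{-1-\kappa/2}$. A path keeps its weight unless one of its at most $\tau$ vertices does so. Therefore $\tilde h^U_\tau(y,u)-h^U_\tau(y,u)$ has conditional mean at most $\tau^{-\kappa/2}\tilde h^U_\tau(y,u)$, and likewise at $v$. So a bridge is bad with probability at most $C\tau^{-\kappa/2}$.

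By \eqref{eq:count} and \eqref{eq:glue}, with conditional probability at least $1-C\tau^{-\kappa/2}$,
\[
h_{2\tau}(y,z)\ge c\,\nu\,\tau^{2-2d/\alpha-C\eta}\ge\tau^{2-\kappa}r^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Put $b_0=b$, $b_{j+1}=\gamma b_j+\kappa$ and $r_j=\tau^{b_j}$. Let $K$ be the first index with $b_K\le1/(\gamma\alpha)-\kappa$. Then
\begin{equation}\label{eq:bK}
1/\alpha+(1-\gamma)\kappa\le b_K\le\gamma^Kb+\kappa/(1-\gamma),
\end{equation}
and $r_{j+1}\le r_j/10$ for $j<K$. Define
\[
m_j=2^{K-j+1}\tau,\qquad w_K=\tau^{2-\kappa}r_K^{-s},\qquad w_j=\tau^{-3\kappa}w_{j+1}^2 .
\]
Let $q_j$ be the maximum of $\bP(h_{m_j}(y',z')<w_j)$ over all pairs with $r_j/2\le|y'-z'|\le r_j$. Lemma \ref{lem:one}, with $(1-\gamma)\kappa/2$ in place of $\kappa$, gives $q_K\le\tau^{-\delta_1}$ for some $\delta_1\in(0,\kappa)$.

Fix $j<K$ and a pair $y',z'$ as above. Consider the edges $\{u,v\}$ for which $|u-y'|$ and $|v-z'|$ lie in $[r_{j+1}/2,r_{j+1}]$. The expected number of open ones is at least $c\,r_{j+1}^{2d}r_j^{-s}=c\,\tau^{2d\kappa}$. Call such an edge bad if
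\[
h_{m_{j+1}}(y',u)\wedge h_{m_{j+1}}(z',v)<w_{j+1}\qquad\text{or}\qquad(\mu_u\vee\mu_v)-\omega_{uv}>\tau^\kappa .
\]
The balls $B(y',2r_{j+1})$ and $B(z',2r_{j+1})$ are disjoint and lie in $B(y',2|y'-z'|)$. So badness does not depend on $\omega_{uv}$. Moreover, by \eqref{eq:glue}, one open edge that is not bad gives $h_{m_j}(y',z')\ge w_j$. Now \eqref{eq:count} yields $q_j\le8q_{j+1}+\tau^{-\kappa}$. Hence $q_0\le2\cdot8^K\tau^{-\delta_1}$.

It remains to estimate $w_0$ and $K$. By \eqref{eq:bK} and $s=2d\gamma$,
\[
2^K\,\frac{d-\alpha}{\alpha}\le2^K(sb_K-2)\le d(2\gamma)^{K+1}b-2^{K+1}+C\kappa2^K\le f(b)+C\kappa2^K .
\]
For small $\kappa$ this gives $2^K\le Cf(b)\le C\tau^{\delta\Delta}$. It follows that
\[
w_0\ge(\tau^{-3\kappa}w_K)^{2^K}=\tau^{-2^K(sb_K-2+4\kappa)}\ge\tau^{-(1+C\kappa)f(b)}.
\]
For small $\delta$ we also have $m_0\le\tau^{1+\kappa}$ and $q_0\le\tau^{-\delta}$.
\end{proof}

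\subsection{Conclusion}

Put $\tau=t^{1-3\kappa}$ and $t_1=t^{1-\kappa}$. For large $t$ we have $\tau^{1+\kappa}\le t_1/2$ and $\tau^{1/\alpha+\kappa}\le t^{1/\alpha-\kappa/2}$. A sum of at most $t_1/2$ holding times is at most $t_1$ with probability at least $1/2$. Hence
\begin{equation}\label{eq:htop}
\int_0^{t_1}p_{t'}(z,x)\,dt'\ge\frac{h_{\tau^{1+\kappa}}(z,x)}{2\mu_z\mu_x}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\delta_1$ be the exponent in Proposition \ref{prop:lower}. Take $\eta$ small in terms of $\kappa$ and $\delta_1$, and let $\delta<\delta_1/2$. Work on the event of Lemma \ref{lem:regular}, intersected with $\{\mu_x\le t^\eta\}$.

We have $\sum_{z\in U}p_t(0,z)\mu_z\ge3/4$, and each term is at most $t^{-d/\alpha+2\eta}$. Hence there is a set $A\subset U$ of at least $t^{d/\alpha-C\eta}$ points on which $p_t(0,z)\ge2t^{-d/\alpha-C\eta}$. For $t'\in[t/2,t]$ and $z\in U$, the spectral theorem gives
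\[
|\partial_{t'}p_{t'}(0,z)|\le\frac Ct\,\big(p_{t/4}(0,0)\,p_{t/4}(z,z)\big)^{1/2}\le Ct^{-1-d/\alpha+\eta}.
\]
Since $t_1=t^{1-\kappa}$ and $\eta$ is small, it follows that
\begin{equation}\label{eq:window}
p_{t-t'}(0,z)\ge t^{-d/\alpha-C\eta}\qquad(z\in A,\ 0\le t'\le t_1).
\end{equation}

Discard the points of $U$ within distance $t^{1/\alpha-\kappa/2}$ of $x$. There are at most $Ct^{d/\alpha-d\kappa/2}$ of them. Discard also the remaining points $z$ for which the bound of Proposition \ref{prop:lower} fails for the pair $(z,x)$. With probability at least $1-t^{-\eta}$, there are at most $t^\eta|U|\tau^{-\delta_1}$ of these. By the choice of $\eta$, at least half of $A$ remains.

Let $b$ be as in \eqref{eq:Q}. For $z\in U$ we have $\log|z-x|/\log\tau\le(1+C\kappa)b$. By Lemma \ref{lem:f}, the remaining points satisfy $h_{\tau^{1+\kappa}}(z,x)\ge t^{-(1+C\kappa)f(b)}$. The semigroup property, \eqref{eq:htop} and \eqref{eq:window} now give
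\[
t_1\,p_t(0,x)=\sum_z\mu_z\int_0^{t_1}p_{t-t'}(0,z)\,p_{t'}(z,x)\,dt'\ge t^{-C\eta}\,t^{-(1+C\kappa)f(b)}.
\]
Thus $p_t(0,x)\ge Q_t(x)^{1+C\kappa}$ outside an event of polynomially small probability. Choose $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
We first prove the lower bound for fixed $t$ and $r$. Take $\kappa$ small in terms of $\varepsilon$, and put
\[
b=\frac{\log r}{\log t},\qquad b'=\frac{\alpha b}{d}\vee\frac1\alpha,\qquad r'=t^{b'+\kappa}.
\]
Since $\alpha<d$ and $b\ge1/\alpha+\varepsilon$, we have $2r'\le r$. Consider the edges $\{u,v\}$ with $r'/2\le|u|\le r'$ and $r<|v|\le2r$. The expected number of open ones is
\[
\nu\ge c\,t^{d(b'+\kappa)}r^{-\alpha}\ge c\,t^{d\kappa}.
\]
Call such an edge bad if $\mu_u-\omega_{uv}>t^\kappa$ or if the bound of Proposition \ref{prop:lower} fails for $(0,u)$. This does not depend on $\omega_{uv}$. By \eqref{eq:count}, outside an event of polynomially small probability, at least $\nu/4$ of the edges are open and not bad, and $\mu_0\le t^\kappa$.

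A path counted in $h_{\tau^{1+\kappa}}(0,u)$, followed by the step to $v$, is a trajectory stopped at its first exit from $B(0,r)$. Different such trajectories are disjoint events, and each has at most $t/2$ steps. Using Lemma \ref{lem:f}, we obtain
\[
P_0(T(r)\le t)\ge c\,\nu\,t^{-2\kappa}\,t^{-(1+C\kappa)f(b')}.
\]
By \eqref{eq:V}, $t^{db'}r^{-\alpha}t^{-f(b')}=V_t(r)$ and $f(b')\log t\le C_\varepsilon\log(1/V_t(r))$. For small $\kappa$ the right-hand side above is therefore at least $V_t(r)^{1+\varepsilon}$.

Combine this with Lemma \ref{lem:exitup}, and apply both with $\varepsilon/2$ in place of $\varepsilon$. There is $\delta_1>0$ such that both bounds hold with probability at least $1-t^{-\delta_1}$, for each large $t$ and each $r\in[t^{1/\alpha+\varepsilon/2},\exp(t^{\delta_1})]$. Let $t$ and $r$ run over powers of two with $r\le\exp(t^{\delta_1/2})$. The failure probabilities are summable, so almost surely only finitely many pairs fail.

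Finally, $P_0(T(r)\le t)$ is monotone in $t$ and in $r$. By \eqref{eq:Vk}, doubling $t$ or $r$ changes $\log V_t(r)$ by a factor $1+O(1/\log t)$. This proves the theorem with $\delta=\delta_1/3$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:disp}]
Throughout, the environment is $\omega^L$, and we drop the superscript. Put $n=\lfloor L^\alpha\rfloor$. For $p\in\{1,2\}$ with $p>\alpha$, let $\Sigma_p$ be the sum of $(|u-v|/L)^p$ over the open edges $\{u,v\}$ that touch $\{S_0,\dots,S_n\}$. Reveal the unexplored edges at a vertex when the walk first visits it. These edges are independent of the past, so
\begin{equation}\label{eq:explore}
\mathbb E\,e^{\Sigma_p}\le\exp\Big(2(n+1)\sum_{|z|\le L}J(z)(|z|/L)^p\Big)\le C .
\end{equation}

If $\alpha<1$, erase the loops of $(S_0,\dots,S_k)$. The resulting path uses each edge at most once, so $|S_k|\le L\Sigma_1$. The lemma follows from \eqref{eq:explore}.

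Let $\alpha\ge1$. Then $d\ge2$. Put $\ell(y)=\#\{k\le n:S_k=y\}/\mu_y$. Compare $\omega$ with the nearest-neighbour lattice by \eqref{eq:var}, with $\lambda=1/n$. For every starting point $z$,
\[
E_z\ell(y)\le E_y\ell(y)\le4g(y,y)\le C\log L .
\]
Markov's inequality and the strong Markov property give $P_z(\ell(y)>Cj\log L)\le2^{-j}$ for all integers $j\ge1$. Apply this at each of the $n+1$ times at which a vertex can be visited first. Together with \eqref{eq:explore}, we find that
\begin{equation}\label{eq:good}
\max_y\ell(y)\le L^{\eta/2}\qquad\text{and}\qquad\Sigma_2\le L^{\eta/2}
\end{equation}
outside an event of $\mathbb P$-probability at most $\exp(-L^{\eta/3})$.

Let $D(y)=E_y[S_1-y]$, and consider the martingale $Y_k=S_k-\sum_{i<k}D(S_i)$. Its increments are bounded by $2L$. On the event \eqref{eq:good}, the predictable quadratic variation of each coordinate at time $n$ is at most
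\[
\sum_y\ell(y)\sum_z\omega_{yz}|y-z|^2\le2L^{2+\eta}.
\]
We use Freedman's inequality \cite{Fre}: a real martingale starting at $0$ with increments bounded by $K$ reaches modulus $a$, while its predictable variation is at most $v$, with probability at most $2\exp(-a^2/(2v+2Ka))$. Hence
\begin{equation}\label{eq:mart}
\mathbb P\Big(\max_{k\le n}|Y_k|>L^{1+\eta}/4\Big)\le\exp(-L^{\eta/4}).
\end{equation}

Let $\mathbb Q$ have density $\mu_0/\bE\mu_0$ with respect to $\mathbb P$. For every event $A$ we have $\mathbb P(A)\le C\mathbb Q(A)$ and $\mathbb Q(A)\le C\mathbb P(A)^{1/2}$. By reversibility and translation invariance, the process
\[
\widehat Y_k=S_{n-k}-S_n-\sum_{i<k}D(S_{n-i}),\qquad0\le k\le n,
\]
has the same $\mathbb Q$-law as $Y$. So it satisfies \eqref{eq:mart} with a smaller exponent. Finally,
\[
2S_k=Y_k-\big(\widehat Y_n-\widehat Y_{n-k}\big)+D(S_0)-D(S_k),
\]
and $|D|\le L$. This proves the lemma.
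\end{proof}

\end{document}
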